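\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Divergence of the Self-Organizing Map]{Kohonen's Self-Organizing Map Need Not Converge\\ beyond Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The self-organizing map, introduced by Kohonen (1982), fits a lattice of prototypes to a stream of random data. For scalar data, the algorithm with decreasing steps is known to converge almost surely once the prototypes are ordered, under a log-concavity condition. Convergence in higher dimensions has been a long-standing open problem. We answer it in the negative using stochastic approximation. For three units with the classical two-neighbor rule, we find an open set of positive densities on the square, polynomials among them, for which the algorithm diverges almost surely from every initial configuration. For strings and rectangular grids of any size, with Gaussian, flat or other common neighborhoods, we find densities for which the map stays ordered and still diverges with high probability. Finally, even for the uniform distribution on a disc, a string of four units can rotate forever, and we compute its angular velocity to leading order.
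\end{abstract}

\maketitle

\section{Introduction}

Many learning rules are random processes with long memory, since the treatment of each observation depends on a state built from all the earlier ones. A widely used example is the \emph{self-organizing map} of \cite{Koh}. Every unit of a finite lattice carries a prototype in $\R^d$. When an observation arrives, the unit with the nearest prototype wins, and the prototypes of the winner and of its lattice neighbors move towards the observation. The steps decrease with time, so that the prototypes may settle into a picture of the data distribution.

Whether they do settle is well understood for $d=1$. Ordering and almost sure convergence were proved for uniform data in \cite{CF}, and the theory was extended to other distributions and neighborhoods in \cite{BP,FP,Sad}. In \cite{BFP}, an ordered string was shown to converge almost surely to a unique equilibrium under a log-concavity condition that includes the uniform law. For $d\ge2$, the results are local or concern special equilibria, such as the product grids of \cite{FP}; see also \cite{RS}. The mean drift is in general not a gradient \cite{EOS}, so the usual proofs do not apply. This fact does not decide the matter, since the drift need not be a gradient in the convergent one-dimensional case either. The multidimensional convergence problem is discussed in the surveys \cite{CFP,Fort,CORV}, and the lack of convergence guarantees beyond dimension one is noted again in \cite{PCP}. We know of no earlier proof or counterexample.

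We show that convergence fails in every dimension $d\ge 2$. In the plane it can fail with probability one, from every starting point, for a strictly positive polynomial density and all densities close to it (see Theorem~\ref{thm:as}). Enlarging the lattice, choosing another of the usual neighborhood functions, or starting from an ordered map does not restore a convergence theorem (see Theorem~\ref{thm:grid}). Nor does log-concavity. For the uniform distribution on a disc, four units whose neighbors are coupled with a small strength $\sigma$ can rotate indefinitely, with angular velocity asymptotic to $\sigma^2/(3\pi-8)$ (see Theorem~\ref{thm:disc}).

Our approach is modeled on the analysis of the elephant random walk with two memory channels in \cite{MRS}. There the process is written as a stochastic approximation, the zeros of the drift are classified, and the unstable ones are discarded by a theorem of \cite{Pem}. The remaining zeros are the limits. We apply the same scheme to a density designed so that no zero remains. The main new ingredient is a way of placing a little mass along the boundaries of the Voronoi cells which destabilizes a stable zero without creating another zero nearby.

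Section~\ref{sec:model} defines the algorithm and states the results, and Section~\ref{sec:related} compares it with some related processes. Section~\ref{sec:sa} develops the stochastic approximation tools and the destabilizing construction. The main theorems are proved in Section~\ref{sec:proofs}.

\section{The Model and Main Results}\label{sec:model}

\subsection{Kohonen's Algorithm}

Let $I$ be a finite set of units, and let $(h_{ij})_{i,j\in I}$ be a symmetric matrix with entries in $[0,1]$ and $h_{ii}=1$. Let $\Omega\subset\R^d$ be compact and convex with non-empty interior. The observations $Z_1,Z_2,\ldots$ are independent, with a common law $\mu$ that has a continuous density $f$ on $\Omega$.

A \emph{configuration} is a family $x=(x_i)_{i\in I}$ of distinct points. Start from a configuration $X(0)\in\Omega^I$. At epoch $n+1$, let $j$ be the unit for which $X_j(n)$ is nearest to $Z_{n+1}$, and set
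\begin{equation}\label{eq:alg}
X_i(n+1)=X_i(n)+\varepsilon_{n+1}h_{ij}\bigl(Z_{n+1}-X_i(n)\bigr),\qquad i\in I.
\end{equation}
Throughout, the steps $\varepsilon_n\in(0,1)$ are deterministic and satisfy
\begin{equation}\label{eq:steps}
0<\inf_n n^\gamma\varepsilon_n\le\sup_n n^\gamma\varepsilon_n<\infty\qquad\text{for some }\gamma\in(1/2,1].
\end{equation}
In particular, $t_n:=\varepsilon_1+\dots+\varepsilon_n\to\infty$ and $\sum_n\varepsilon_n^2<\infty$. The prototypes stay in $\Omega$. Almost surely there are no ties and the prototypes stay distinct, because at each epoch only finitely many values of $Z_{n+1}$ produce a collision.

\subsection{Strings and Grids}

A \emph{string} has $I=\{1,\ldots,k\}$ and $h_{ij}=h(|i-j|)$, where the \emph{profile} $h$ is non-increasing and $h(0)=1$.

\begin{definition}\label{def:adm}
A string with $k\ge3$ units is admissible if one of the following holds.
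\begin{enumerate}
\item[(I)] $1>h(1)>h(2)$.
\item[(II)] $1=h(r)>h(r+1)$ for some $1\le r\le(k-1)/2$.
\end{enumerate}
An admissible grid of dimension $m\ge1$ is a product of $m$ admissible strings, that is, $I=I^{(1)}\times\dots\times I^{(m)}$ and $h_{ij}=\prod_q h^{(q)}(|i_q-j_q|)$.
\end{definition}

Type (I) includes the Gaussian and exponential profiles of every width. Type (II) includes the flat profiles $h(s)=\mathbf 1\{s\le r\}$. The case $r=1$ gives the classical two-neighbor string and, by taking a product, the eight-neighbor planar grid. For $m\le d$, we call a configuration \emph{ordered} if, for every $q\le m$, the $q$-th coordinate of $x_i$ is smaller than that of $x_j$ whenever $i_q<j_q$.

\subsection{Main Results}

Let $\mathcal P_d$ be the set of strictly positive continuous probability densities on $[0,1]^d$, with the uniform norm. Every non-empty open subset of $\mathcal P_d$ contains polynomials.

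\begin{theorem}[Almost Sure Divergence]\label{thm:as}
Consider the string of three units with $h(1)=1$ and $h(2)=0$. There is a non-empty open set of densities in $\mathcal P_2$ for which
\[
\Prob\bigl(X(n)\text{ converges}\bigr)=0
\]
for every initial configuration and all steps satisfying \eqref{eq:steps}.
\end{theorem}

The next result covers lattices of any size.

\begin{theorem}[Divergence of Ordered Maps]\label{thm:grid}
Consider any admissible grid of dimension $m$, and let $d\ge\max(2,m)$. There is a non-empty open set of densities $f\in\mathcal P_d$ with the following property. For some non-empty open set $U$ of configurations and some $C<\infty$, both independent of the steps, $X(0)\in U$ implies
\[
\Prob\bigl(X(n)\text{ is ordered for all }n\text{ and does not converge}\bigr)\ge1-C\sum_n\varepsilon_n^2 .
\]
\end{theorem}

The densities in these two theorems are constructed for the purpose. In our last result the density is uniform. We identify $\R^2$ with $\mathbb C$.

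\begin{theorem}[Perpetual Rotation]\label{thm:disc}
Let $\mu$ be uniform on the unit disc, and consider the string of four units with $h(1)=\sigma$ and $h(2)=h(3)=0$. For all sufficiently small $\sigma>0$ there are a configuration $x^\sigma$ and a number $\omega_\sigma>0$, satisfying
\[
x^\sigma\to\frac{4\sqrt2}{3\pi}\,(1,\ii,-\ii,-1),\qquad \omega_\sigma\sim\frac{\sigma^2}{3\pi-8}\qquad(\sigma\to0),
\]
with the following property. There are a neighborhood $U$ of $x^\sigma$ and $C<\infty$, independent of the steps, such that if $X(0)\in U$, then with probability at least $1-C\sum_n\varepsilon_n^2$,
\begin{enumerate}
\item[a)] the set of limit points of $X(n)$ is the whole circle $\{e^{\ii\theta}x^\sigma:\theta\in\R\}$;
\item[b)] the winding angle $\theta_n$ of $X_1(n)$ about the origin satisfies $\theta_n/t_n\to\omega_\sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\varepsilon_n=a(n+b)^{-\gamma}$, the lower bounds in Theorems~\ref{thm:grid} and~\ref{thm:disc} tend to one as $b\to\infty$. For large $b$, divergence therefore has positive probability when the initial prototypes are drawn independently from $\mu$.
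\end{remark}

\begin{remark}
As in the convergence theory cited above, the neighborhood matrix is fixed in time. We do not treat neighborhoods that shrink to the winner alone. We also do not decide the particular case of a square grid with uniform data on the square.
\end{remark}

\section{Related Stochastic Processes}\label{sec:related}

\subsection{Competitive Learning}\label{sec:cl}

If $(h_{ij})$ is the identity, then \eqref{eq:alg} is competitive learning, an online form of $k$-means. Its drift is $-\frac12\nabla W$, where
\[
W(x)=\int\min_j|z-x_j|^2\,\mu(dz).
\]
The function $W$ underlies the convergence results of \cite{Pag,DMS} and, for the batch algorithm, of \cite{PCP}. A gradient flow has no periodic orbits other than equilibria. Theorem~\ref{thm:disc} shows that an arbitrarily weak neighborhood can create an attracting one. The idea behind that theorem is the general principle that a non-gradient system with a continuous symmetry tends to drift along group orbits; see \cite{Kru}.

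\subsection{The One-Dimensional Map}

For a string on the line, \eqref{eq:alg} preserves the order of the prototypes. On ordered configurations the mean differential equation is cooperative, which is the basis of \cite{BFP,Sad}. In the plane a cell boundary can tilt as well as shift. Two boundaries may then act on each other with opposite signs, and our construction exploits this.

\subsection{Random Walks with Two Memory Channels}

In \cite{MRS}, the frequencies of the positive and negative steps form a planar stochastic approximation, and Dulac's criterion excludes cycles. When the symmetric zero loses stability, two stable zeros appear and become the possible limits. The zeros constructed below are unstable and have no such companions.

\section{Applications of Stochastic Approximation}\label{sec:sa}

For a configuration $x$, let $C_j=C_j(x)\subset\Omega$ be the Voronoi cell of $x_j$, and put
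\[
p_j=\int_{C_j}f,\qquad m_j=\int_{C_j}zf(z)\,dz,\qquad D_i=\sum_jh_{ij}p_j,\qquad V^j(x,z)=\bigl(h_{ij}(z-x_i)\bigr)_{i\in I}.
\]
We write $D$ for the diagonal operator $(y_i)\mapsto(D_iy_i)$ on $(\R^d)^I$. The \emph{drift} is
\[
F(x)=F_f(x)=\sum_j\int_{C_j(x)}V^j(x,z)f(z)\,dz .
\]
It is linear in $f$, and we use this notation also when $f$ is not normalized. For $j\ne l$, define
\[
S_{jl}(x,z)=\tfrac12\bigl(|z-x_l|^2-|z-x_j|^2\bigr),\qquad u_{jl}=V^j-V^l,\qquad w_{jl}=\nabla_xS_{jl}.
\]
Thus $w_{jl}$ has component $z-x_j$ at unit $j$, component $-(z-x_l)$ at unit $l$, and no others. Let $\mathcal O$ be the open set of configurations all of whose bisecting hyperplanes meet the interior of $\Omega$. It contains every configuration in $\Omega^I$. The letters $c$ and $C$, without subscripts, denote positive constants that may change from line to line.

\begin{lemma}\label{lem:sa}
We have
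\begin{equation}\label{eq:sa}
X(n+1)=X(n)+\varepsilon_{n+1}\bigl(F(X(n))+\zeta_{n+1}\bigr),
\end{equation}
where $\zeta_n$ is a bounded martingale difference sequence. If $X(n)$ converges to a configuration, then almost surely that configuration is a zero of $F$. The drift is $C^1$ on $\mathcal O$, with Jacobian
\begin{equation}\label{eq:jac}
F'(x)=-D+\sum_{\{j,l\}}\frac1{|x_j-x_l|}\int_{C_j\cap C_l}u_{jl}\,w_{jl}^{\top}\,f\,d\mathcal H^{d-1},
\end{equation}
where $\mathcal H^{d-1}$ is surface measure. In particular, uniform convergence of $f$ implies $C^1$ convergence of $F_f$ on compact subsets of $\mathcal O$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:sa} restates \eqref{eq:alg}. The martingale $M_n=\sum_{l\le n}\varepsilon_l\zeta_l$ is bounded in $L^2$. Hence, almost surely,
\begin{equation}\label{eq:series}
X(n)\text{ converges}\quad\Longrightarrow\quad\sum_n\varepsilon_{n+1}F(X(n))\text{ converges}.
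\end{equation}
Since $t_n\to\infty$, a limit at which $F$ is continuous must be a zero.

Formula \eqref{eq:jac} is the usual differentiation of integrals over Voronoi cells; see \cite{FP}. The cell $C_j$ is cut out of $\Omega$ by the hyperplanes $\{S_{jl}(x,\cdot)=0\}$, $l\ne j$. These are pairwise distinct, depend smoothly on $x$, and meet $\partial\Omega$ in sets of zero surface measure. Under a displacement $y$ of $x$, the face $C_j\cap C_l$ moves out of $C_j$ with normal velocity $w_{jl}\cdot y/|x_j-x_l|$. So, for continuous $g$, the function $x\mapsto\int_{C_j(x)}g$ is $C^1$, with derivative
\begin{equation}\label{eq:face}
y\longmapsto\sum_{l\ne j}\frac1{|x_j-x_l|}\int_{C_j\cap C_l}(w_{jl}\cdot y)\,g\,d\mathcal H^{d-1}.
\end{equation}
Applying this to $F_i=\sum_jh_{ij}(m_j-p_jx_i)$ gives \eqref{eq:jac}.
\end{proof}

The next lemma is standard; compare \cite[Section~7]{Ben}.

\begin{lemma}\label{lem:attr}
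Let $K\subset\mathcal O$ be a compact asymptotically stable set of $\dot x=F(x)$, and let $N$ be a neighborhood of $K$. There are a neighborhood $U$ of $K$ and $C<\infty$, independent of the steps, such that $X(0)\in U$ implies
\[
\Prob\bigl(X(n)\in N\text{ for all }n,\ \dist(X(n),K)\to0\bigr)\ge1-C\sum_n\varepsilon_n^2 .
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the flow, and shrink $N$ so that its closure is a compact subset of the basin of $K$. Choose $\delta>0$ so that orbits starting in $U=\{\dist(\cdot,K)<\delta\}$ stay at distance at least $\delta$ from the complement of $N$. Choose $T\ge1$ so that these orbits are within $\delta/2$ of $K$ from time $T$ on. By Gronwall's inequality, if $0\le t_m-t_n\le T'$ and $X(n),\ldots,X(m-1)\in N$, then
\begin{equation}\label{eq:gron}
|X(m)-\Phi_{t_m-t_n}(X(n))|\le C_{T'}\Bigl(\sup_{l\ge n}|M_l-M_n|+\sup_{l>n}\varepsilon_l\Bigr).
\end{equation}
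By enlarging $C$ we may assume that $\sum\varepsilon_n^2$ is small. By Doob's inequality, with probability at least $1-C\sum\varepsilon_n^2$ the right side of \eqref{eq:gron}, for $T'=T+1$, is less than $\delta/2$ for all $n$. On that event, a block of steps of total duration in $[T,T+1]$ that starts in $U$ stays in $N$ and ends in $U$. So the process never leaves $N$. For each $T'$, the right side of \eqref{eq:gron} tends to zero as $n\to\infty$. Since $K$ attracts $N$ uniformly, $\dist(X(n),K)\to0$.
\end{proof}

We call a zero of a vector field \emph{unstable} if the Jacobian there has an eigenvalue with positive real part. The following is a version of the non-convergence theorems of \cite{Pem,BD}. We give a proof because our drift is only $C^1$ and the covariance of our noise may be singular.

\begin{lemma}\label{lem:unst}
Suppose that $f>0$ on $\Omega$. Every unstable zero $x^*\in\mathcal O\cap\Omega^I$ of $F$ has a neighborhood $U$ such that, almost surely, $X(n)\notin U$ for infinitely many $n$.
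\end{lemma}

\begin{proof}
Let $J=F'(x^*)$. Split $(\R^d)^I=L_+\oplus L_-$ into the spectral subspaces of $J$ for the eigenvalues with positive and non-positive real part. Let $\lambda>0$ be smaller than all the positive real parts. By Lyapunov's theorem, there are positive definite quadratic forms $Q_\pm$ on $L_\pm$ whose bilinear forms satisfy $\pm Q_\pm(v,(J-\lambda)v)\ge|v|^2$.

The noise at $x^*$ does not lie almost surely in $L_-$. Suppose it did. Each cell has non-empty interior, so the affine maps $V^j(x^*,\cdot)$ would take all their values in $L_-$. By \eqref{eq:jac}, so would $J+D$. Take a left eigenvector $v$ of $J$ whose eigenvalue $s$ has positive real part. It annihilates $L_-$, so $v(s+D)=0$. This is impossible, since $D$ is diagonal and non-negative.

Put $Q(v_++v_-)=AQ_+(v_+)-Q_-(v_-)$ with $A$ large. The covariance of the noise is continuous near $x^*$. Hence there is a ball $U$ about $x^*$ such that
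\[
\E\bigl[Q(\zeta_{n+1})\mid X(n)=x\bigr]\ge c,\qquad Q(v,J'v)\ge\lambda Q(v)+c|v|^2,
\]
for all $x\in U$, all $v$, and all $J'$ in the convex hull of $F'(U)$.

Fix a large $n$ and $x\in U\cap\Omega^I$. Run two independent copies of the algorithm from $x$ at time $n$. Let $\Delta_m$ be their difference, $\mathcal G_m$ their joint filtration, and $\tau$ the first time at which either is outside $U$. For $m<\tau$, with $\varepsilon=\varepsilon_{m+1}$,
\[
\Delta_{m+1}=\Delta_m+\varepsilon J'_m\Delta_m+\varepsilon(\zeta_{m+1}-\zeta'_{m+1}),
\]
where $J'_m$ is the average of $F'$ over a segment in $U$. Set
\[
\Pi_m=\prod_{l=n+1}^m(1+2\lambda\varepsilon_l),\qquad q_m=Q(\Delta_m)/\Pi_m .
\]
The two noises are conditionally independent and centered. So, for $n$ large and $m<\tau$,
\[
\E[q_{m+1}-q_m\mid\mathcal G_m]\ge\frac{c\,\varepsilon(|\Delta_m|^2+\varepsilon)}{\Pi_{m+1}},\qquad |q_{m+1}-q_m|\le\frac{C\varepsilon(|\Delta_m|+\varepsilon)}{\Pi_{m+1}}.
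\]
Take $\theta=c_0n^\gamma$ with $c_0$ a small constant. Then $\theta\varepsilon$ is small by \eqref{eq:steps}. Using $e^{-s}\le1-s+s^2$ for $|s|\le1$, we get
\[
\E\bigl[e^{-\theta(q_{m+1}-q_m)}\mid\mathcal G_m\bigr]\le\exp\bigl(-\tfrac c2\,\theta\varepsilon_{m+1}^2/\Pi_{m+1}\bigr).
\]
Thus $\exp(-\theta q_m+\frac c2\theta\sum_{l=n+1}^m\varepsilon_l^2/\Pi_l)$, stopped at $\tau$, is a supermartingale starting from $1$. On $\{\tau=\infty\}$ we have $q_m\to0$. By Fatou's lemma,
\[
\Prob(\tau=\infty)\le\exp\Bigl(-\frac c2\,\theta\sum_{l=n+1}^{2n}\frac{\varepsilon_l^2}{\Pi_l}\Bigr).
\]
For $n<l\le2n$, the numbers $\theta\varepsilon_l$ are bounded below. By \eqref{eq:steps}, so is
\[
\sum_{l=n+1}^{2n}\frac{\varepsilon_l}{\Pi_l}=\frac{1-1/\Pi_{2n}}{2\lambda}.
\]
Therefore $\Prob(\tau=\infty)\le\vartheta^2$ for some $\vartheta<1$ that depends on neither $n$ nor $x$. By independence, a single copy stays in $U$ forever with probability at most $\vartheta$.

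Consequently, for each $n_0$, the conditional probability of $\{X(m)\in U\text{ for all }m\ge n_0\}$ given the first $n$ observations is at most $\vartheta$ for all large $n$. By L\'evy's zero--one law this event is null.
\end{proof}

We now turn to the construction of unstable zeros. Fix an odd $C^1$ function $\varphi$ such that $\varphi'$ has compact support and $0\le\varphi'\le\varphi'(0)=1$. Write $\varphi_\infty$ for its limit at $+\infty$.

\begin{definition}
Let $x^*$ be a configuration and let $D_i>0$, $i\in I$. A probe $a$ consists of a point $z_a\in\R^d$ with exactly two nearest units $j_a,l_a$, together with numbers $g_a,\lambda_a>0$. Write $u_a,w_a$ for $u_{j_al_a},w_{j_al_a}$ evaluated at $(x^*,z_a)$. A finite family of probes is an oscillator for $(x^*,D)$ if the field
\[
E(y)=-Dy+\sum_ag_a\,\varphi(\lambda_aw_a\cdot y)\,u_a
\]
vanishes only at $0$, and this zero is unstable with $E'(0)$ invertible.
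\end{definition}

\begin{proposition}\label{prop:surgery}
Let $f_0\ge0$ be continuous, and let $B\subset\mathcal O\cap\Omega^I$ be a closed ball centered at $x^*$. Suppose that $F_{f_0}(x)=-D(x-x^*)$ on $B$, with constant $D_i>0$, and that $(x^*,D)$ has an oscillator whose points lie in the interior of $\Omega$. Then, for small $\eta>0$, there are continuous functions $b_a\ge0$ with the following properties.
\begin{enumerate}
\item[i)] The function $b_a$ has integral $O(\eta)$ and supremum $O(\eta^{-(d-1)/2})$. It is supported within $O(\sqrt\eta)$ of $z_a$ and within $O(\eta)$ of the bisector of $x^*_{j_a}$ and $x^*_{l_a}$.
\item[ii)] Let $f_\eta$ be $f_0+\sum_ab_a$, normalized to have integral one. For every $f$ sufficiently close to $f_\eta$ in the uniform norm, $F_f$ points strictly inwards on $\partial B$ and has exactly one zero in $B$. This zero is unstable.
\end{enumerate}
\end{proposition}

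\begin{proof}
Put $y_0=\varphi_\infty D^{-1}\sum_ag_a(V^{j_a}+V^{l_a})(x^*,z_a)$. Near $z_a$ use the affine coordinates
\[
s=\eta^{-1}S_{j_al_a}(x^*,z)+w_a\cdot y_0,\qquad t=\eta^{-1/2}\pi_a(z-z_a),
\]
where $\pi_a$ is the orthogonal projection onto $(x^*_{j_a}-x^*_{l_a})^\perp\cong\R^{d-1}$. Let $\chi$ be a continuous, compactly supported probability density on $\R^{d-1}$, and define $b_a$ by
\[
b_a(z)\,dz=\eta\,g_a\lambda_a\varphi'(\lambda_as)\chi(t)\,ds\,dt.
\]
This gives i).

Let $\widetilde F$ be the drift of $f_0+\sum_ab_a$, and let $x=x^*+\eta(y_0+y)$ with $y$ in a bounded set. On the support of $b_a$ only $j_a$ and $l_a$ can win, and
\[
S_{j_al_a}(x,z)=\eta\bigl(s+w_a\cdot y+O(\sqrt\eta)\bigr).
\]
So these two units receive from $b_a$ the masses $\eta g_a(\varphi_\infty\pm\varphi(\lambda_aw_a\cdot y)+o(1))$, respectively. The integral of $b_a$ over their common face, divided by $|x_{j_a}-x_{l_a}|$, equals $g_a\lambda_a\varphi'(\lambda_aw_a\cdot y)+o(1)$. By the choice of $y_0$ and by \eqref{eq:jac},
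\begin{equation}\label{eq:blowup}
\eta^{-1}\widetilde F\bigl(x^*+\eta(y_0+y)\bigr)\to E(y)\qquad\text{in }C^1\text{ on bounded sets}.
\end{equation}

On all of $B$ we have $\widetilde F(x)=-D(x-x^*)+O(\eta)$. Hence $\widetilde F$ points inwards on $\partial B$, and its zeros in $B$ correspond to $y$ in a fixed bounded set. By \eqref{eq:blowup} and the inverse function theorem, there is exactly one such zero for small $\eta$. It is unstable and has an invertible Jacobian. These properties survive multiplication by a positive constant and small $C^1$ perturbations on $B$, so ii) follows from Lemma~\ref{lem:sa}.
\end{proof}

It remains to find oscillators. We start from equilibria of a string for atomic measures on the line. For masses $p\in(0,\infty)^k$ and positions $(c_j)\in\R^k$, put
\begin{equation}\label{eq:frame}
D_i=\sum_jh_{ij}p_j,\qquad\xi_i=D_i^{-1}\sum_jh_{ij}p_jc_j.
\end{equation}
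Call $(p_j,c_j)_{j\le k}$ a \emph{frame} if $\xi_1<\dots<\xi_k$ and each $c_j$ is strictly closer to $\xi_j$ than to any other $\xi_i$. Frames form an open set.

\begin{lemma}\label{lem:frame}
For an admissible string, every $p\in(0,\infty)^k$ is the mass vector of a frame.
\end{lemma}

\begin{proof}
We may assume $\sum p_j=1$. For $\xi$ in $\Sigma=\{-1\le\xi_1\le\dots\le\xi_k\le1\}$, put $c_1=-1$, $c_k=1$, and $c_j=\xi_j$ otherwise. For each $j$, the map
\[
\xi_i\mapsto c_j+(1-h_{ij})(\xi_i-c_j)
\]
preserves $\Sigma$, because $h$ is non-increasing. The $p$-average of these maps has a fixed point $\xi\in\Sigma$, and this point satisfies \eqref{eq:frame}. If $\xi_i=-1$ with $i<k$, then $c_{i+1}=-1$, since $h(1)>0$. So $\xi_1=-1$ would give $c_k=-1$ by induction. Thus $\xi_1>-1$, and likewise $\xi_k<1$. It suffices to show that the $\xi_i$ are distinct.

Take $r$ as in Definition~\ref{def:adm}, with $r=1$ for type (I). If $\xi_i=\xi_{i+1}=v$, then
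\[
\sum_jp_j(h_{i+1,j}-h_{ij})(c_j-v)=0,
\]
and every term is non-negative. Since $h(r)>h(r+1)$, we get $c_{i-r}=v$ if $i>r$, and $c_{i+1+r}=v$ if $i+1+r\le k$. Let $\{i_0,\ldots,i_1\}$, with $i_0<i_1$, be the set of all indices where $\xi$ equals $v$. As $|v|<1$, the choices $i=i_0$ and $i=i_1-1$ force $i_0\le r$ and $i_1\ge k+1-r\ge r+2$. We can then take $i=r+1$ and obtain $c_1=v$, a contradiction.
\end{proof}

In the next two lemmas $d=2$ and $x_i^*=(\xi_i,0)$. Every point of the vertical line midway between two consecutive units can be used as a probe.

\begin{lemma}\label{lem:I}
Every string of type (I) has a frame for which $(x^*,D)$ has an oscillator.
\end{lemma}

\begin{proof}
Put $\alpha=1-h(1)>0$ and $\beta=h(1)-h(2)>0$. For a frame, let $2\ell=\xi_2-\xi_1$, $2\ell'=\xi_3-\xi_2$, and
\[
\kappa=\frac{\beta D_2}{\alpha D_1},\qquad\Theta=\frac{D_3}{D_1}-\kappa-(1-\kappa)\frac{\ell'}{\ell}.
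\]
We first find a frame with
\begin{equation}\label{eq:sign}
\kappa\ne1,\qquad(D_2-D_1)\Theta>0 .
\end{equation}
In $D_1-D_2$, the mass $p_1$ has coefficient $\alpha$, the mass $p_2$ has coefficient $-\alpha$, and the others have non-positive coefficients. So Lemma~\ref{lem:frame} gives a frame with $D_1=D_2$.

If the first three rows of $(h_{ij})$ are independent, then \eqref{eq:frame} defines a submersion to $(D_1,D_2,D_3,\xi_1,\xi_2,\xi_3)$. Changing only $D_3$ among these six numbers, we can arrange $\Theta\ne0$. If the rows are dependent, write $\sigma=h(1)$. The first three columns show that the relation has coefficients $(1,-2\sigma,1)$ and that $h(2)=2\sigma^2-1$. It follows that $D_3/D_1=\ell/\ell'=2\sigma-1$ and $\kappa=2\sigma+1$. Hence $\Theta=2(1-\sigma)/(2\sigma-1)\ne0$. In both cases, a small change of $p_1$ in the appropriate direction gives \eqref{eq:sign}.

Translate so that $\xi_2=0$. Take two probes, $z_a=(-\ell,1)$ for the units $(1,2)$ and $z_b=(\ell',t)$ for the units $(3,2)$, with $\lambda_a=\lambda_b=1$. The numbers $Q_i=(z_a-x_i^*)\cdot(z_b-x_i^*)$ satisfy
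\[
Q_2=t-\ell\ell',\qquad Q_1-Q_2=2\ell(\ell+\ell'),\qquad Q_3-Q_2=2\ell'(\ell+\ell').
\]
Since $\kappa\ne1$, we can choose $t$ so that $Q_2=\kappa Q_1$. Then $Q_1\ne0$ and $Q_3=(\kappa+(1-\kappa)\ell'/\ell)Q_1$.

Let $T_{ab}(s)=w_a\cdot(s+D)^{-1}u_b$, and define $T_{aa},T_{ba},T_{bb}$ in the same way. We have $T_{aa}(0)>0$ and $T_{bb}(0)>0$ because $\alpha>0$. Also,
\[
T_{ab}(s)=\frac{\alpha Q_2}{s+D_2}-\frac{\beta Q_1}{s+D_1},\qquad T_{ba}(s)=\frac{\alpha Q_2}{s+D_2}-\frac{\beta Q_3}{s+D_3}.
\]
Our choices give
\begin{equation}\label{eq:T}
T_{ab}(0)=0,\qquad T_{ab}'(0)\,T_{ba}(0)=\frac{\beta^2Q_1^2}{D_1^2D_2D_3}\,(D_2-D_1)\Theta>0.
\end{equation}

Set $g_a=\theta/T_{aa}(0)$ and $g_b=\theta/T_{bb}(0)$, with $0<\theta<1$. If $E(y)=0$, then $w_a\cdot y=\theta\varphi(w_a\cdot y)$, so $w_a\cdot y=0$. Next, $w_b\cdot y=\theta\varphi(w_b\cdot y)$, so $w_b\cdot y=0$, and therefore $y=0$.

Finally, $\det(s-E'(0))=\det(s+D)\,P_\theta(s)$ for $s\ge0$, where
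\[
P_\theta=(1-g_aT_{aa})(1-g_bT_{bb})-g_ag_bT_{ab}T_{ba}.
\]
Since $P_\theta(0)=(1-\theta)^2$, the matrix $E'(0)$ is invertible. By \eqref{eq:T}, $P_1(0)=0$ and $P_1'(0)<0$. So $P_\theta(s_0)<0$ for some $s_0>0$ and all $\theta$ close to $1$. As $P_\theta(s)\to1$ for $s\to\infty$, the matrix $E'(0)$ then has a positive eigenvalue.
\end{proof}

\begin{lemma}\label{lem:II}
Consider a string of type (II). If $\xi_1<\dots<\xi_k$ and
\begin{equation}\label{eq:gaps}
\xi_2-\xi_1\ne\xi_{r+2}-\xi_{r+1},
\end{equation}
then $(x^*,D)$ has an oscillator for any positive $D_i$. Moreover, some frame satisfies \eqref{eq:gaps}.
\end{lemma}

\begin{proof}
Let $\delta=1-h(r+1)>0$. We place probes on the two lines belonging to the pairs $(1,2)$ and $(r+2,r+1)$. Let $L>0$ be the distance between these lines, and let $2\ell,2\ell'$ be the two sides of \eqref{eq:gaps}. Put
\[
\beta=\frac{L+\ell'}{\ell},\qquad\beta'=\frac{L+\ell}{\ell'},\qquad\Lambda=\diag(-\beta,1),\qquad\Lambda'=\diag(-\beta',1).
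\]
Then $\beta\ne\beta'$. On the first line $z-x^*_{r+2}=\Lambda(z-x_1^*)$, and on the second $z-x_1^*=\Lambda'(z-x^*_{r+2})$.

Among the units $1,\ldots,r+2$, a probe on the first line has $u_a$ supported on unit $r+2$, where it equals $-\delta(z_a-x^*_{r+2})$. A probe on the second line has $u_a$ supported on unit $1$, where it equals $-\delta(z_a-x_1^*)$. Hence $E_i(y)=-D_iy_i$ for $2\le i\le r+1$. The units beyond $r+2$ appear in no $w_a$. By this triangular structure, it suffices to verify the definition of an oscillator for the field
\begin{equation}\label{eq:four}
(y,y')\longmapsto\bigl(-D_1y-\delta\Lambda'R_2(y'),\ -D_{r+2}\,y'-\delta\Lambda R_1(y)\bigr),
\end{equation}
where $y=y_1$ and $y'=y_{r+2}$. Here $R_1(y)=\sum_ag_a\varphi(\lambda_av_a\cdot y)v_a$ with $v_a=z_a-x^*_1$, summed over the first line, and $R_2$ is the corresponding sum over the second line with $v_a=z_a-x^*_{r+2}$. Since $\varphi$ is odd, each of $R_1,R_2$ can be any finite positive combination of maps $y\mapsto\varphi(v\cdot y)v$ with non-vertical vectors $v$.

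Let
\[
A=\Gamma\begin{pmatrix}1&b\\ b&\sqrt{\beta\beta'}\end{pmatrix},\qquad b^2=\frac{2\beta\beta'}{\beta+\beta'},\qquad\Gamma>0.
\]
The harmonic mean of $\beta\ne\beta'$ is smaller than their geometric mean, so $A$ is positive definite. The matrix $N=\Lambda'A\Lambda A$ has positive determinant and trace $\Gamma^2(2\beta\beta'-(\beta+\beta')b^2)=0$. Its eigenvalues are therefore $\pm\ii\Gamma^2\nu$, with $\nu>0$ independent of $\Gamma$.

Consider \eqref{eq:four} first with both $R_1$ and $R_2$ replaced by
\[
R(y)=\frac1\pi\int_0^{2\pi}\varphi(v_\theta\cdot y)\,v_\theta\,d\theta,\qquad v_\theta=A^{1/2}(\cos\theta,\sin\theta)^\top .
\]
By rotational symmetry, $R(y)$ is a positive multiple of $Ay$, and $R'(0)=A$. At a zero of \eqref{eq:four} with $y\ne0$, the vector $y$ would be a real eigenvector of $N$, which is impossible. So the origin is the only zero. The eigenvalues $s$ of the Jacobian there solve
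\[
(s+D_1)(s+D_{r+2})=\pm\ii\,\delta^2\Gamma^2\nu .
\]
None of them is zero, and one has positive real part when $\Gamma$ is large.

Fix such a $\Gamma$, and let $R_1=R_2$ be a Riemann sum for $R$ that avoids vertical vectors. These sums are uniformly bounded, so all zeros of \eqref{eq:four} lie in a fixed ball. They vanish at $0$ and converge to $R$ in $C^1$ on bounded sets. A sufficiently fine sum therefore gives an oscillator.

If \eqref{eq:gaps} failed for all frames, its two sides would agree as rational functions of the masses and positions. Take $c_1=0$, $c_{r+2}=1$, $p_1\ne p_{r+2}$ positive, and all other masses zero. The two sides become
\[
\frac{\delta\,p_1p_{r+2}}{(p_1+p_{r+2})D_1}\qquad\text{and}\qquad\frac{\delta\,p_1p_{r+2}}{(p_1+p_{r+2})D_{r+2}}.
\]
They differ, because $D_1-D_{r+2}=\delta(p_1-p_{r+2})\neq0$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

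The algorithm commutes with translations and dilations. In the first two proofs we may therefore take $\Omega$ to be any cube.

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Let $\bar z$ be the mean of $\mu$. The drift is
\begin{equation}\label{eq:three}
F_1=\int_{\Omega\setminus C_3}(z-x_1)\,d\mu,\qquad F_2=\bar z-x_2,\qquad F_3=\int_{\Omega\setminus C_1}(z-x_3)\,d\mu .
\end{equation}
It commutes with the exchange of units $1$ and $3$.

\smallskip
\noindent\emph{Step 1: the density.}
Let $e=(1,0)$, $x^*=(-e,0,2e)$ and $(D_1,D_2,D_3)=(\frac23,1,\frac13)$. By Lemma~\ref{lem:II}, $(x^*,D)$ has an oscillator. Fix a square $\Omega$ whose interior contains the points of this oscillator and the closed disc of radius $3$ about $0$. Let $\psi$ be a continuous radial probability density which is positive exactly on the open unit disc. For small $\varrho>0$, put
\[
f_0(z)=\frac2{3\varrho^2}\,\psi\Bigl(\frac{z+e}\varrho\Bigr)+\frac1{3\varrho^2}\,\psi\Bigl(\frac{z-2e}\varrho\Bigr).
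\]
We call the two components of its support the left and right discs. Let $B$ be the closed ball of radius $1/10$ about $x^*$, and let $B'$ be its image under the exchange. For $x\in B$, the left disc lies in $C_1$ and the right disc lies in $C_3$. Hence $F_{f_0}(x)=-D(x-x^*)$ on $B$, and Proposition~\ref{prop:surgery} applies.

The probes lie on the vertical lines with abscissas $-1/2$ and $1$. A line that passes within $1/4$ of the origin and meets the support of $b_a$ is thus uniformly far from vertical, and the integral of $b_a$ along it is $O(\sqrt\eta)$. Given $\varrho$, choose $\eta$ small, and then take any strictly positive density $f$ close enough to $f_\eta$. These densities form a non-empty open set. For each of them, all zeros of $F$ in $B\cup B'$ are unstable, and
\begin{equation}\label{eq:close}
\int_\Omega|f-f_0|\le\varrho^4,\qquad\int_{\mathcal L\cap\Omega}|f-f_0|\,d\mathcal H^1\le\varrho^4
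\end{equation}
for every line $\mathcal L$ passing within $1/4$ of the origin. In Steps 2--4 we show that, for small $\varrho$, the remaining zeros are unstable too. The constants in these steps do not depend on $\varrho$ or $f$.

\smallskip
\noindent\emph{Step 2: bounds at a zero.}
For a unit vector $v$, let $Y_v(z)=v\cdot(z-\bar z)$ and $N_v=|v\cdot e|+\varrho$. Under $f_0$, the variable $v\cdot Z/N_v$ has the law of $aS+(1-|a|)T$, where $a=v\cdot e/N_v$, the variable $S$ takes the values $-1$ and $2$, and $T$ is independent with a marginal of $\psi$ as its density. For $a\in[-1,1]$ these laws form a weakly compact family, and none has an atom at $0$. Their masses on $[-s,s]$ thus tend to zero uniformly as $s\to0$. By \eqref{eq:close}, $\bar z=O(\varrho^4)$. It follows that for each $\delta>0$ there is $c_\delta>0$ such that, for small $\varrho$,
\begin{equation}\label{eq:small}
\|Y_v\|_{L^2(\mu)}\le CN_v,\qquad\int_G|Y_v|\,d\mu\ge c_\delta N_v\quad\text{whenever }\mu(G)\ge\delta .
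\end{equation}

Suppose that $\mu(G)\ge\delta$ and that the average $y$ of $Y_v$ over $G$ is non-negative. Let $G'=G\cap\{Y_v>y/2\}$. On $G\setminus G'$ we have $|Y_v|\le y-Y_v$, and
\[
\int_{G\setminus G'}(y-Y_v)\,d\mu=\int_{G'}(Y_v-y)\,d\mu .
\]
So $\int_G|Y_v|\,d\mu\le2\int_{G'}Y_v\,d\mu$. By \eqref{eq:small} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mass}
\mu(G')\ge(c_\delta/2C)^2 .
\end{equation}
Taking $G=\Omega$, we see that every half-plane with $\bar z$ on its boundary has mass at least some $\delta_0>0$.

Now let the configuration $x\in\Omega^3$ be a zero of $F$. By \eqref{eq:three}, $x_2=\bar z$, and $x_3$ is the centroid of $G=\Omega\setminus C_1$. This set contains the part of $\Omega$ in a half-plane through $\bar z$, so $\mu(G)\ge\delta_0$. Let $v$ be the direction of $x_3-x_2$. Then $y=|x_3-x_2|$ and $G'\subset C_3$. By \eqref{eq:mass} and symmetry,
\begin{equation}\label{eq:p}
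p_1,p_3\in[\delta_1,1-\delta_1]
\end{equation}
for some $\delta_1>0$. Moreover, $Y_v>0$ on $C_3$, so \eqref{eq:three} and \eqref{eq:small} give
\[
(1-p_3)\,v\cdot(x_1-x_2)=-\int_{C_3}Y_v\,d\mu\le-c\varrho .
\]
Since $v\cdot(x_3-x_2)>0$, this inequality and its mirror image yield
\begin{equation}\label{eq:sep}
|x_j-x_l|\ge c\varrho\qquad(j\ne l).
\end{equation}

\smallskip
\noindent\emph{Step 3: location of the remaining zeros.}
Suppose, for a contradiction, that along a sequence $\varrho\to0$ there are densities satisfying \eqref{eq:close} and zeros $x\notin B\cup B'$ that are not unstable. Pass to a subsequence along which $x$ converges, as does the mass of each cell in each disc. By \eqref{eq:three} and \eqref{eq:p}, the limit of $x$ is $(s_1e,0,s_3e)$ with $s_1,s_3\in[-1,2]$. In the limit,
\begin{equation}\label{eq:lim}
(1-p_3)s_1e=-m_3,\qquad(1-p_1)s_3e=-m_1 .
\end{equation}

If $s_1<s_3$, then eventually $C_3$ misses the left disc and $C_1$ misses the right disc. By \eqref{eq:p} and \eqref{eq:lim}, $s_1<0<s_3$. The discs then lie entirely in $C_1$ and $C_3$, respectively, and $x\to x^*$, which is excluded. The case $s_1>s_3$ is symmetric. If $s_1=s_3>0$, the left disc lies in $C_2$, and \eqref{eq:lim} gives $s_1<0$. The case $s_1=s_3<0$ is impossible in the same way.

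Hence $x\to0$ and $m_1,m_3\to0$. For $j=1,3$, the cell $C_j$ therefore contains asymptotically the fraction $p_j$ of the mass of each disc. Rescale the left disc to the unit disc, and take a smaller concentric disc of $\psi$-mass at least $1-\delta_1/4$. By \eqref{eq:p}, both $C_j$ and its complement occupy an area bounded below in this smaller disc. By the relative isoperimetric inequality, $\partial C_j$ has length bounded below there, and $\psi$ is also bounded below there. Let $\nu_{jl}$ be the total mass of the measure $f_0\,d\mathcal H^1/|x_j-x_l|$ on $C_j\cap C_l$. Scaling back, and using \eqref{eq:sep} for the last bound, we get
\begin{equation}\label{eq:nu}
\nu_{12}+\nu_{13}\ge c/\varrho,\qquad\nu_{32}+\nu_{13}\ge c/\varrho,\qquad\nu_{jl}\le C/\varrho^2 .
\end{equation}

\smallskip
\noindent\emph{Step 4: instability.}
Let $J$ be the $4\times4$ block of $F'(x)$ belonging to units $1$ and $3$. Since $F_2=\bar z-x_2$, its eigenvalues are eigenvalues of $F'(x)$. All bisectors pass near the origin. So \eqref{eq:jac}, \eqref{eq:close} and \eqref{eq:sep} give
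\[
J=-\widehat D+M+O(\varrho^3),
\]
where $\widehat D$ is diagonal with entries in $[0,1]$, and $M$ is the integral of $uw^\top$ against the three measures of Step 3. Restricted to units $1$ and $3$, the vectors are
\begin{gather*}
u_{12}=(0,\,x_3-z),\quad w_{12}=(z-x_1,\,0),\qquad u_{32}=(x_1-z,\,0),\quad w_{32}=(0,\,z-x_3),\\
u_{13}=w_{13}=(z-x_1,\,x_3-z).
\end{gather*}
Only the face $C_1\cap C_3$ contributes to the diagonal blocks of $M$. Thus $\tr M\ge\nu_{13}$ and $|\tr(\widehat DM)|\le C\nu_{13}$.

Next, $\tr M^2$ is the double integral of $(w(z)\cdot u(z'))(w(z')\cdot u(z))$. Put $Q_i=(z-x_i)\cdot(z'-x_i)$. The integrand is $0$ if both points lie on face $12$ or both on face $32$. It is $(Q_1+Q_3)^2$ if both lie on face $13$, and $Q_1Q_3$ in all other cases. On the two discs, $Q_i=z\cdot z'+o(1)$ and $|z\cdot z'|\ge1-o(1)$. By \eqref{eq:nu},
\begin{equation}\label{eq:tr}
\tr M^2\ge\tfrac12(\nu_{12}+\nu_{13})(\nu_{32}+\nu_{13})\to\infty .
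\end{equation}

By assumption, the eigenvalues $s$ of $J$ have non-positive real parts. So $\tr J\le0$, which forces $\nu_{13}=O(1)$ and $\tr J=O(1)$. Consequently,
\[
\tr J^2=\sum\operatorname{Re}(s^2)\le\Bigl(\sum|\operatorname{Re}s|\Bigr)^2=(\tr J)^2=O(1).
\]
But $\nu_{13}=O(1)$ and $\|M\|=O(\varrho^{-2})$ give $\tr J^2=\tr M^2+O(1)$, contradicting \eqref{eq:tr}. We can therefore fix $\varrho$ so that, for every density $f$ of Step 1, all zeros of $F$ among the configurations in $\Omega^3$ are unstable.

\smallskip
\noindent\emph{Step 5: collisions and conclusion.}
Fix such an $f$ and translate so that $\bar z=0$. Then
\[
F_1=-m_3-(1-p_3)x_1,\qquad F_3=-m_1-(1-p_1)x_3 .
\]
We work, up to a null set, on the event that $X(n)$ converges to some $x\in\Omega^3$. By \eqref{eq:series}, $x_2=0$. For $v\in\Omega\setminus\{0\}$, the set $H_v=\{z\in\Omega:v\cdot z>|v|^2/2\}$ has positive mass, so $\int_{H_v}v\cdot z\,d\mu>0$.

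If $x_1=0\ne x_3$, then $C_3$ tends to $H_{x_3}$, and $x_3\cdot F_1(X(n))$ has a negative limit. This contradicts \eqref{eq:series}. The case $x_3=0\ne x_1$ is symmetric. If $x_1=x_3=v\ne0$, then $C_1\cup C_3$ tends to $H_v$. So $\limsup v\cdot(F_1+F_3)(X(n))<0$, which again contradicts \eqref{eq:series}.

Suppose that $x_1=x_3=0$. Let $y_n=X_1(n)-X_3(n)$ and $v_n=y_n/|y_n|$. The cells $C_1$ and $C_3$ lie on opposite sides of a line with normal $v_n$ that passes within $o(1)$ of the origin. Therefore
\[
v_n\cdot(F_1-F_3)(X(n))=\int_{C_1\cup C_3}|v_n\cdot z|\,d\mu+o(1).
\]
The set $C_1\cup C_3$ contains all points of $\Omega$ closer to $X_1(n)$ than to $X_2(n)$. Its mass is thus bounded below, and so is the integral, as $f$ is bounded. Now $|y_{n+1}|\ge|y_n|+v_n\cdot(y_{n+1}-y_n)$. The martingale parts of the increments $v_n\cdot(y_{n+1}-y_n)$ have an almost surely convergent sum. Hence $|y_n|\to\infty$, which is absurd.

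So $x$ has distinct components. By Lemma~\ref{lem:sa} it is a zero of $F$, and hence an unstable one. Countably many of the neighborhoods provided by Lemma~\ref{lem:unst} cover all these zeros. The event that $X(n)$ converges is therefore null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Choose a frame for the first string, with an oscillator, by Lemma~\ref{lem:I} or Lemma~\ref{lem:II}. Choose frames for the other strings by Lemma~\ref{lem:frame}, translated so that $\xi^{(q)}_1=0$ for $q\ge2$. As for the grid equilibria of \cite{FP}, we take products:
\[
x_i^*=\bigl(\xi^{(1)}_{i_1},\ldots,\xi^{(m)}_{i_m},0,\ldots,0\bigr),\qquad c_j=\bigl(c^{(1)}_{j_1},\ldots,c^{(m)}_{j_m},0,\ldots,0\bigr),\qquad p_j=\prod_qp^{(q)}_{j_q}.
\]
Then $x^*$ is ordered, and $c_j$ is interior to the cell of $x_j^*$. By \eqref{eq:frame},
\[
\sum_jh_{ij}p_j(c_j-x_i^*)=0,\qquad D_i=\prod_qD^{(q)}_{i_q}.
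\]
Let $f_0$ be a sum of narrow continuous radial bumps, of mass $p_j$ and center $c_j$. On a small ball $B$ about $x^*$, consisting of ordered configurations, each bump stays inside its cell. Hence $F_{f_0}(x)=-D(x-x^*)$ on $B$.

The units $(i,1,\ldots,1)$ lie on the first axis and form a copy of the first string. Their $D_i$ are those of that string multiplied by $\kappa=\prod_{q\ge2}D_1^{(q)}$. Put the probes of the string in the plane of the first two coordinates, and multiply each $g_a$ by $\kappa$. Dilate the frames with $q\ge2$ so much that the two nearest units of each probe still belong to this copy. The dilation does not change $D$.

Each $w_a\cdot y$ involves only the first two coordinates of the units in the copy. In these variables, $E$ is $\kappa$ times the field of the string. Every other scalar component of $E$ is $-D_i$ times its own variable, plus a function of the former variables that vanishes at $0$. By this triangular structure, the probes form an oscillator for $(x^*,D)$.

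Take a large cube $\Omega$, apply Proposition~\ref{prop:surgery}, and let $f$ be any strictly positive density close enough to $f_\eta$. Since $F_f$ points inwards on $\partial B$, the set $K=\bigcap_{t\ge0}\Phi_t(B)$ is a non-empty, compact, asymptotically stable subset of the interior of $B$. By Lemma~\ref{lem:attr}, the process started near $K$ stays in $B$ with probability at least $1-C\sum\varepsilon_n^2$. On this event it is always ordered, and by Lemma~\ref{lem:sa} its only possible limit is the unique zero in $B$. Lemma~\ref{lem:unst} excludes that limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Write $l\sim j$ for $|l-j|=1$, and $z\times z'=\operatorname{Im}(\bar zz')$. The drift is $F=G+\sigma N$, where
\[
G_j=m_j-p_jx_j,\qquad N_j=\sum_{l\sim j}(m_l-p_lx_j).
\]
Both fields commute with rotations. Moreover, $G=-\frac12\nabla W$ with $W$ as in Section~\ref{sec:cl}, and $W$ is invariant under rotations. So
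\begin{equation}\label{eq:torque}
\sum_jx_j\times G_j(x)=0 .
\end{equation}

\smallskip
\noindent\emph{Step 1: the square.}
Let $\rho=8/(3\pi)\in(0,1)$ and $R=\rho/\sqrt2$. The cells of $x^0=R(1,\ii,-\ii,-1)$ are quarter discs with centroids $x^0_j$, so $G(x^0)=0$. Label the positions $R\ii^q$ by $q\in\mathbb Z/4\mathbb Z$. Positions $0,1,2,3$ hold the units $1,2,4,3$. Write a displacement $y$ at position $q$ as $(a_q+\ii b_q)\ii^q$.

The face between positions $q$ and $q+1$ is a radius of the disc. At distance $s$ from the origin along it,
\begin{equation}\label{eq:w}
w\cdot y=\tfrac1{\sqrt2}\bigl[(s-\rho)(a_q-a_{q+1})+s(b_q+b_{q+1})\bigr].
\end{equation}
On each such face, $f/|x_j^0-x_l^0|=1/(\pi\rho)=3/8$. For $\sigma=0$ we have $u=w$. By \eqref{eq:jac}, the matrix $J=G'(x^0)$ is symmetric, and
\[
y\cdot(4J+1)y=\frac34\sum_q\int_0^1\bigl[(s-\rho)(a_q-a_{q+1})+s(b_q+b_{q+1})\bigr]^2ds .
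\]

This non-negative form splits into Fourier modes in $q$. Put
\[
\alpha=3\int_0^1(s-\rho)^2\,ds=1-3\rho(1-\rho)<1 .
\]
For constant sequences, the eigenvalues are $0$ for $a$ and $1$ for $b$. For alternating sequences, they are $\alpha$ for $a$ and $0$ for $b$. Each of the other two modes gives a non-negative Hermitian $2\times2$ block of trace $(1+\alpha)/2<1$. Thus $J$ has a simple eigenvalue $0$, with eigenvector $\ii x^0$, and seven negative eigenvalues.

\smallskip
\noindent\emph{Step 2: a rotating solution.}
We solve
\begin{equation}\label{eq:rel}
G(x)+\sigma N(x)=\omega\,\ii x,\qquad x-x^0\perp\ii x^0 .
\end{equation}
The map $(y,\omega)\mapsto Jy-\omega\,\ii x^0$, on $y\perp\ii x^0$, is an isomorphism. The implicit function theorem gives a $C^1$ branch of solutions $(x^\sigma,\omega_\sigma)$ through $(x^0,0)$.

The vector $N(x^0)$ has components $\frac14\sum_{l\sim j}(x_l^0-x_j^0)$. In the coordinates of Step 1 these are
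\[
a_q=-\tfrac R2+(-1)^q\tfrac R4,\qquad b_q=(-1)^q\tfrac R4 .
\]
This vector is orthogonal to $\ii x^0$. So $\omega_\sigma=o(\sigma)$, and $x^\sigma=x^0+\sigma y+o(\sigma)$ with $Jy=-N(x^0)$. By Step 1, $y$ has coordinates
\[
a_q=-2R+\frac{(-1)^qR}{1-\alpha},\qquad b_q=(-1)^qR .
\]
For this $y$, the expression \eqref{eq:w} equals $(-1)^q(s-\rho)/(3(1-\rho))$. By \eqref{eq:face}, the mass of the cell at position $q$ is
\[
\frac14-(-1)^q\,\frac{2\rho-1}{8(1-\rho)}\,\sigma+o(\sigma).
\]
In terms of units, both $p_2-p_1$ and $p_3-p_4$ equal $\sigma(2\rho-1)/(4(1-\rho))+o(\sigma)$.

Take the cross product of $x_j^\sigma$ with the $j$-th equation in \eqref{eq:rel}, and sum over $j$. Using \eqref{eq:torque} and $m_l=p_lx_l+G_l$, we obtain, at $x=x^\sigma$,
\begin{equation}\label{eq:omega}
\frac{\omega_\sigma}\sigma\sum_j|x_j|^2=\sum_{j=1}^3(p_{j+1}-p_j)\,x_j\times x_{j+1}+\sum_l\Bigl(\sum_{j\sim l}x_j\Bigr)\times G_l .
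\end{equation}
We have $x_1^0\times x_2^0=x_4^0\times x_3^0=R^2$ and $x_2^0\times x_3^0=0$. So the first sum on the right is
\[
\frac{R^2(2\rho-1)}{2(1-\rho)}\,\sigma+o(\sigma).
\]
By \eqref{eq:rel}, $G_l(x^\sigma)=-\sigma N_l(x^0)+o(\sigma)$. If $d_l$ is the number of neighbors of $l$, the second sum is therefore
\[
\frac\sigma4\sum_ld_l\Bigl(\sum_{j\sim l}x_j^0\Bigr)\times x_l^0+o(\sigma)=\frac{\sigma R^2}4(-1+2+2-1)+o(\sigma).
\]
Since $\sum_j|x_j^\sigma|^2\to4R^2$, equation \eqref{eq:omega} gives
\[
\omega_\sigma=\frac{\rho}{8(1-\rho)}\,\sigma^2+o(\sigma^2)=\frac{\sigma^2}{3\pi-8}+o(\sigma^2).
\]

\smallskip
\noindent\emph{Step 3: the algorithm follows it.}
For small $\sigma>0$, the curve $t\mapsto e^{\ii\omega_\sigma t}x^\sigma$ is a non-constant periodic solution of $\dot x=F(x)$. Call its orbit $K$. In rotating coordinates, its variational equation has the constant matrix $F'(x^\sigma)-\ii\omega_\sigma$. This matrix annihilates $\ii x^\sigma$ and tends to $J$ as $\sigma\to0$, so its other seven eigenvalues have negative real parts. The non-trivial Floquet multipliers thus lie inside the unit circle, and $K$ is asymptotically stable.

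By Lemma~\ref{lem:attr}, the process started near $K$ satisfies $\dist(X(n),K)\to0$ with probability at least $1-C\sum\varepsilon_n^2$. On that event, \eqref{eq:sa} gives
\[
\theta_{n+1}-\theta_n=\varepsilon_{n+1}\,\frac{X_1(n)\times\bigl(F_1(X(n))+\zeta_{n+1,1}\bigr)}{|X_1(n)|^2}+O(\varepsilon_{n+1}^2).
\]
The noise terms and the error terms have almost surely convergent sums. The continuous function $x_1\times F_1(x)/|x_1|^2$ equals $\omega_\sigma$ on $K$. Hence $\theta_n/t_n\to\omega_\sigma$, which is b). In particular, $\theta_n\to\infty$ with increments tending to zero. Together with $\dist(X(n),K)\to0$, this proves a).
\end{proof}

\end{document}
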